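\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\XG}{X_{\mathrm{Gal}}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tPi}{\widetilde{\Pi}}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The homotopy groups of a Galois cover of a scroll}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth scroll of dimension $m\ge2$ and degree $n$ over a curve $C$ of positive genus, and let $\XG$ be its Galois cover for any finite linear projection to $\CP^m$. We show that the universal cover of $\XG$ is homotopy equivalent to a nontrivial bouquet of $m$-spheres, with deck group $\Ker(\pi_1(C)^n\to H_1(C))$. The scroll cannot be replaced by an arbitrary ruled cover. In every degree $n\ge4$ we give a generic cover of $\CP^2$ by a ruled surface for which the kernel of $\pi_1(\XG)\to\pi_1(C)^n$ contains a nonabelian free group.
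\end{abstract}

\section{Overview}

Let $C$ be a smooth complex projective curve of genus $g$. Let $X\subset\CP^N$ be a smooth scroll over $C$, that is, a $\CP^{m-1}$-bundle over $C$ embedded with linear fibers. We assume $m\ge2$ and write $n$ for the degree of $X$. Projection from a linear space of codimension $m+1$ which misses $X$ is a finite map $f\colon X\to\CP^m$. Its Galois cover is
\[
\XG=\overline{X\times_f\cdots\times_fX-\Delta},
\]
where there are $n$ factors and $\Delta$ is the locus where two coordinates agree. We use this definition for every projection, although for special ones $\XG$ may be singular or reducible.

Amram, Goldberg, Teicher and Vishne \cite{AGTV} proved that $\pi_1(\XG)=\Z^{10}$ for a generic projection of $\CP^1\times T\subset\CP^5$, where $T$ is a plane cubic. This is the case $(g,m,n)=(1,2,6)$. We extend their theorem from the fundamental group to all homotopy groups below the dimension, for all scrolls and all finite projections. Put
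\[
K_n=\Ker\bigl(\pi_1(C)^n\to H_1(C,\Z)\bigr),
\]
where the map adds the homology classes of the entries. Our main result (Theorem \ref{main}) says that for $g\ge1$
\[
\pi_1(\XG)\cong K_n,\qquad \pi_i(\XG)=0\quad(1<i<m),\qquad \pi_m(\XG)\ne0,
\]
and that the universal cover is a bouquet of $m$-spheres up to homotopy. In particular the range of vanishing is the best possible for each such scroll.

Earlier work on these covers concerns the fundamental group. Amram and Goldberg \cite{AG} obtained $\Z^{4b-2}$ for the embedding of $\CP^1\times T$ of bidegree $(1,b)$. For other bidegrees, Mo, Amram and Gong \cite{MAG} give free abelian subgroups and a lower bound for the irregularity. Liedtke \cite{Li} determined a quotient $\pi_1(\XG)/C^{\mathrm{proj}}$ for generic projections of arbitrary surfaces by sufficiently ample line bundles, and asked whether it is the whole group. The branch locus for a scroll is the discriminant of a linear system of degree $n$ on $C$. When $n$ is large compared with $g$, the fundamental group of its complement was described by Dolgachev and Libgober \cite{DL} and Shimada \cite{Sh}, using the Abel--Jacobi map. Highly connected fibers of maps from products of curves to tori appear in the work of Dimca, Papadima and Suciu \cite{DPS} and Llosa Isenrich \cite{LI}.

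We also use the Abel--Jacobi map, but for a scroll it can be very far from a fibration. If $C$ is a plane curve of degree $d$, the Segre product $\CP^{m-1}\times C$ has $n=md$ and $g=\binom{d-1}{2}$. For large $d$ the map from $C^n$ to the Jacobian is then not even surjective. Our main step is a Lefschetz theorem for its fibers which imposes no inequality between $n$ and $g$ (Theorem \ref{curves}). The proof adds base points to the linear system. This part is modelled on central stability arguments, as in Putman \cite{Pu}. Bounds on the singular locus of a variety of ordered roots were used for a related purpose by Sawin \cite{Sa}.

It is natural to ask whether $X$ needs to be embedded at all, and whether Liedtke's quotient is the whole group for every generic cover of the plane of large degree. We show that both extensions are false. For every $n\ge4$, the cover branched along the dual of a general plane curve of degree $n$ has a nonabelian free subgroup in $C^{\mathrm{proj}}$ (Theorem \ref{plane}), and there are also examples of general type. The line bundles in the ruled examples are not very ample, so Liedtke's question as he posed it is not contradicted. The idea of detecting a large kernel by an auxiliary cyclic cover is due to Carlson and Toledo \cite{CT}. We do not determine the full group in these examples.

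Sections \ref{s:linear} and \ref{s:abel} describe $\XG$ and a covering of it in terms of divisors on $C$. In Section \ref{s:fix} we fix one point of the divisor, and in Section \ref{s:add} we add base points and prove the Lefschetz theorem. Section \ref{s:plane} contains the counterexamples. The main theorem is proved in Section \ref{s:main}.

\section{The Galois cover of a linear system}\label{s:linear}

A map is called \emph{$k$-connected} if, for all base points, it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. This property survives pulling back to a covering of the target. If $a$ and $b\circ a$ are $k$-connected, then so is $b$. A space is $(-1)$-connected if it is nonempty.

We use three classical theorems. The schemes in them need not be reduced.
\begin{itemize}
\item[(L)] Let $Z$ be a projective local complete intersection of pure dimension $d$, and let $H$ be the zero set of any section of an ample line bundle. Then $H\hookrightarrow Z$ is $(d-1)$-connected \cite[Part II, \S1.2]{GM}.
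\item[(H)] In a deformation of an isolated complete intersection singularity of dimension $k$, the part of a nearby fiber inside a Milnor ball is $(k-1)$-connected, whether or not that fiber is smooth \cite{Ha}, \cite[Chapter 5]{Lo}.
\item[(S)] A closed analytic subset of dimension $d$ of a Stein manifold has the homotopy type of a CW complex of dimension at most $d$ \cite[Part II, \S1.1*]{GM}.
\end{itemize}

Let $q\colon C^n\to C^{(n)}$ be the quotient map to the symmetric product. It is finite and flat. Let $L$ be a line bundle of degree $n$, and $P\subset|L|\subset C^{(n)}$ a linear system. We put
\[
Z(P)=q^{-1}(P),\qquad Z(L)=Z(|L|),
\]
with the scheme structure of the inverse image. Then $Z(P)$ is finite and flat over $P$, and is locally defined in $C^n$ by $n-\dim P$ equations. So it is a local complete intersection of pure dimension $\dim P$.

\begin{lemma}\label{section}
If $P'\subset P$ is any linear subsystem, then $Z(P')\hookrightarrow Z(P)$ is $(\dim P')$-connected.
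\end{lemma}
\begin{proof}
The pullback of $\cO_P(1)$ to $Z(P)$ is ample. Apply (L) along a flag of subspaces from $P$ to $P'$.
\end{proof}

\begin{lemma}\label{identify}
Let $\cE$ be a vector bundle of rank $m$ and degree $n$ on $C$, and let $X=\mathbb P(\cE)$ be its bundle of one-dimensional quotients. Let $f\colon X\to\CP^m$ be a finite map with $f^*\cO(1)=\cO_X(1)$. Then $\XG\cong Z(P)$ for an $m$-dimensional linear system $P\subset|\det\cE|$.
\end{lemma}
\begin{proof}
Put $L=\det\cE$. The map $f$ comes from a surjection $\cO_C^{m+1}\to\cE$, whose kernel is $L^{-1}$. Hence $X$ is the divisor in $C\times\CP^m$ with equation $\sum z_is_i(p)=0$, where $s_0,\dots,s_m\in H^0(L)$ have no common zero. Since $f$ is finite, these sections are linearly independent. They define a base point free system $P\cong\CP^m$, and the fiber of $f$ over $D\in P$ is the divisor $D$.

The fibered product with $\Delta$ removed is therefore the part of $Z(P)$ over the reduced divisors. These are dense in $P$ by Bertini's theorem. Since $Z(P)\to P$ is open, this part is dense in $Z(P)$.
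\end{proof}

\begin{definition}
A line bundle $L$ is \emph{$k$-very ample} if $L(-E)$ is globally generated for every effective divisor $E$ with $0\le\deg E\le k$. Equivalently, $H^0(L)\to H^0(L|_E)$ is onto whenever $\deg E\le k+1$.
\end{definition}

Thus $1$-very ample means very ample. If $L$ is $k$-very ample and $\deg E=j\le k$, then $L(-E)$ is $(k-j)$-very ample and $\dim|L(-E)|=\dim|L|-j$.

\section{The covering $F(L)$}\label{s:abel}

From here until Section \ref{s:main} we assume $g\ge1$. The universal cover $\tC$ of $C$ is then contractible. Let $u\colon\tC\to\C^g$ be a lift of the Abel--Jacobi map, and for $w\in\C^g$ put
\[
F_n(w)=\{(x_1,\dots,x_n)\in\tC^n : u(x_1)+\dots+u(x_n)=w\}.
\]
By Abel's theorem, the inverse image of $Z(L)$ in $\tC^n$ is the disjoint union of the $F_n(w)$, where $w$ runs over the coset of the period lattice determined by $L$. The group $\pi_1(C)^n$ permutes these sets transitively, and each has stabilizer $K_n$. So each is a regular covering of $Z(L)$ with group $K_n$, possibly disconnected. We write $F(L)$ for any one of them, and $F(P)$ for its part over $Z(P)$.

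If $F(P)$ is connected and simply connected, then the inclusion $Z(P)\subset C^n$ identifies $\pi_1(Z(P))$ with $K_n$. Our task is thus to show that $F(L)$ is highly connected. Note that fixing one coordinate at a lift of $p\in C$ cuts out a copy of $F(L(-p))$ in $F(L)$.

\begin{lemma}\label{numbers}
If $L$ is $k$-very ample of degree $n$ and $k\ge1$, then $\dim|L|\ge k+1$ and $n\ge k+2$.
\end{lemma}
\begin{proof}
We have $\dim|L|\ge k$. If equality held, then $L(-E)$ would be generated by one section, and hence trivial, for every effective $E$ of degree $k$. This forces $g=0$. The second claim follows because $\dim|L|\le n-1$ on a curve of positive genus.
\end{proof}

\section{Fixing a point}\label{s:fix}

\subsection{The singular locus}

\begin{lemma}\label{singular}
Suppose that $H^0(M)\to H^0(M|_E)$ is onto for every effective divisor $E$ of degree at most $k$. Then the singular locus of the scheme $Z(M)$ has codimension at least $k$.
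\end{lemma}
\begin{proof}
Let $d=\deg M$, let $x\in C^d$ lie over $D\in|M|$, and put $E=D-D_{\mathrm{red}}$. The tangent space of $C^{(d)}$ at $D$ is the space $H^0(\cO(D)/\cO)$ of principal parts. The image of $dq_x$ consists of the principal parts with simple poles, so the cokernel of $dq_x$ is $H^0(M|_E)$. The induced map
\[
\beta\colon T_D|M|\longrightarrow H^0(M|_E)
\]
is restriction of sections. If $\beta$ is onto, then $q$ is transversal to $|M|$ at $x$, and $Z(M)$ is smooth there. So at a singular point we have $\deg E>k$, and then $\beta$ has rank at least $k$.

Stratify $|M|$ by the multiplicities of the points of $D$. A first-order motion of $D$ which keeps the multiplicities has a principal part with simple poles. Hence the tangent space of the stratum lies in $\Ker\beta$. The strata over which $Z(M)$ can be singular therefore have codimension at least $k$.
\end{proof}

\subsection{The projection to one coordinate}

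\begin{proposition}\label{fix}
Let $L$ be $k$-very ample, where $k\ge0$, and assume $\dim|L|\ge k+1$. Then the inclusion of any fiber of a coordinate projection $F(L)\to\tC$ into $F(L)$ is $k$-connected.
\end{proposition}
\begin{proof}
We first study the proper map $Z(L)\to C$ near a point $p_0$. Its fiber over $p$ is $Z(L(-p))$. The spaces $|L(-p)|$ form a projective bundle over $C$ with fibers of dimension at least $k$. Lemma \ref{singular} applies to $L(-p_0)$. So by Bertini's theorem, $Z(P_{p_0})$ has only isolated singularities for a general $k$-plane $P_{p_0}\subset|L(-p_0)|$.

Extend $P_{p_0}$ to a holomorphic family of $k$-planes $P_p\subset|L(-p)|$ over a small disc $U$ around $p_0$. The schemes $Z(P_p)$ form a proper flat family $Z'\to U$. For $p\in U$ consider the inclusions
\[
\begin{array}{ccc}
Z(P_p)&\longrightarrow&Z'\\
\downarrow&&\downarrow\\
Z(L(-p))&\longrightarrow&Z(L)|_U .
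\end{array}
\]
For $U$ small, the two spaces on the right retract to their fibers over $p_0$. Both vertical maps are therefore $k$-connected by Lemma \ref{section}. The family $Z'$ is trivial outside Milnor balls around the singular points of its central fiber. Hence, up to homotopy, $Z'$ is obtained from $Z(P_p)$ by coning off the parts inside these balls. They are $(k-1)$-connected by (H), so the top map is $k$-connected. It follows that the bottom map is $k$-connected.

The map $Z(L)\to C$ is a topological fiber bundle outside a finite set. Pull it back to $\tC\cong\mathbb R^2$, where the special points form a discrete set. Inside a large closed disc, join small discs around the special points to one ordinary point by arcs which meet only there. The space over the large disc retracts to the space over these discs and arcs. Thus it is obtained from the ordinary fiber by attaching mapping cylinders of $k$-connected maps.

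Exhausting $\tC$ by such discs, we see that the inclusion of an ordinary fiber in $Z(L)\times_C\tC$ is $k$-connected. Up to homotopy this inclusion factors through any given special fiber by a $k$-connected map, so the same holds for special fibers. Finally, pull back to the covering $F(L)\to Z(L)\times_C\tC$.
\end{proof}

\section{Adding base points}\label{s:add}

In this section $L$ is $k$-very ample of degree $n$, with $k\ge1$, and $F=F(L)=F_n(w)$.

Choose $y_1,\dots,y_e\in\tC$ with distinct images $p_1,\dots,p_e\in C$. Put $D=\sum p_a$ and $w'=w+\sum u(y_a)$. Define
\[
Y=\{x\in\tC^{n+e}:\text{ each $p_a$ is the image of some $x_i$}\},\qquad F'=Y\cap F_{n+e}(w').
\]
Then $F'=F(D+|L|)$, where $D+|L|$ is viewed as a subsystem of $|L(D)|$. There is an inclusion
\[
\iota\colon F\to F',\qquad \iota(x)=(x,y_1,\dots,y_e).
\]
We will show that $\iota$ kills any given class of low degree for a suitable $D$, and yet is injective on the first possibly nonzero homology group for every $D$.

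\subsection{Killing a class}

\begin{lemma}\label{kill}
Let $\alpha$ be a homotopy class or a reduced homology class of $F$, of degree at most $k$. Then $\iota_*\alpha$ is trivial for a suitable choice of $e$ and $y_1,\dots,y_e$.
\end{lemma}
\begin{proof}
By Lemmas \ref{section} and \ref{numbers}, the inclusion $F'\subset F_{n+e}(w')$ is $(k+1)$-connected. So it suffices to make $\iota$ null-homotopic in $F_{n+e}(w')$ on a given compact set $A\subset F$.

Let $h_t$ be a contraction of $\tC^n$ to a point of $F$. The error
\[
v(x,t)=w-\sum_i u\bigl(h_t(x)_i\bigr)
\]
is bounded on $A\times[0,1]$ and vanishes for $t=0$ and $t=1$. Near a general point, the map $\tC^g\to\C^g$ given by the sum of the values of $u$ is biholomorphic onto a ball, say of radius $2\varepsilon$. Choose an integer $M$ with $M\varepsilon>\sup|v|$. In that neighborhood choose $M$ tuples whose sums lie in the concentric ball of radius $\varepsilon$, and whose $e=gM$ entries have distinct images in $C$. These entries are the $y_a$.

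Now move $x$ along $h_t$, and move each of the $M$ tuples so that its sum changes by $v(x,t)/M$. The total sum stays equal to $w'$. This is a homotopy from $\iota|_A$ to a constant map.
\end{proof}

\subsection{A cell complex for $F'$}

Consider the functions $\sigma$ defined on a subset of $\{1,\dots,n+e\}$, whose values are lifts to $\tC$ of the points $p_a$. Let $I_a$ be the set of indices sent to lifts of $p_a$. We require every $I_a$ to be nonempty. To $\sigma$ we attach the product of the $e$ simplices with vertex sets $I_1,\dots,I_e$, and we denote this cell by $\sigma$ too. Its faces are the restrictions of $\sigma$ which keep all $I_a$ nonempty. These cells form a regular cell complex $B$. Put
\[
Y_\sigma=\{x\in\tC^{n+e}: x_i=\sigma(i)\text{ whenever $\sigma(i)$ is defined}\},\qquad F_\sigma=Y_\sigma\cap F'.
\]
Then $Y_\sigma$ is contractible, and $F_\sigma$ is a copy of $F(L(-E_\sigma))$, where
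\[
E_\sigma=\sum_a(|I_a|-1)\,p_a,\qquad \deg E_\sigma=\dim\sigma .
\]
For a vertex $v$ the space $F_v$ is a copy of $F$, and $\iota(F)$ is one of these.

Let $\widehat F$ be the space glued from the products $\sigma\times F_\sigma$, by means of the inclusions $F_\sigma\subset F_\tau$ for faces $\tau$ of $\sigma$. The $F_\sigma$ form a locally finite family of closed analytic subsets of $F'$, so they are subcomplexes of a triangulation. The fiber of $\widehat F\to F'$ over $x$ is a single closed cell, namely the one which records all coordinates of $x$ lying over $D$. Hence $\widehat F\to F'$ is a homotopy equivalence.

\begin{lemma}\label{nerve}
The complex $B$ is $(k+1)$-connected.
\end{lemma}
\begin{proof}
The same construction with the contractible spaces $Y_\sigma$ shows that $B$ is homotopy equivalent to $Y$. Now $Y$ is the inverse image in $\tC^{n+e}$ of the intersection of the $e$ ample divisors $\sum_i\mathrm{pr}_i^*(p_a)$ on $C^{n+e}$. These divisors meet properly, in dimension $n$. By repeated use of (L), the inclusion $Y\subset\tC^{n+e}$ is $n$-connected. So $Y$ is $(n-1)$-connected, and $n-1\ge k+1$ by Lemma \ref{numbers}.
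\end{proof}

\begin{lemma}\label{faces}
If $v$ is a vertex of a cell $\sigma$ of dimension $j$, with $1\le j\le k+1$, then $F_\sigma\hookrightarrow F_v$ is $(k+1-j)$-connected.
\end{lemma}
\begin{proof}
The inclusion is obtained by fixing $j$ coordinates, one after another. When $i\le j-1$ of them have been fixed, the line bundle is $(k-i)$-very ample and its linear system has dimension at least $k-i+1$. By Proposition \ref{fix} the next inclusion is $(k-i)$-connected.
\end{proof}

\subsection{The kernel of $\iota_*$}

\begin{lemma}\label{inject}
If $F$ is $(k-2)$-connected, then $\iota_*\colon\widetilde H_{k-1}(F,\Z)\to\widetilde H_{k-1}(F',\Z)$ is injective.
\end{lemma}
\begin{proof}
Filter the mapping cone of $\widehat F\to B$ by the skeleta of $B$. This gives a spectral sequence
\[
E^1_{j,i}=\bigoplus_{\dim\sigma=j}\widetilde H_i(F_\sigma)\ \Longrightarrow\ H_{j+i+1}(B,\widehat F),\qquad j\ge0,\ i\ge-1,
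\]
where $\widetilde H_{-1}(\emptyset)=\Z$. By Lemma \ref{nerve}, $H_k(B,\widehat F)\cong\widetilde H_{k-1}(F')$.

The differentials which end at position $(0,k-1)$ start at the positions $(j,k-j)$ with $1\le j\le k+1$. If $j\ge2$, then $F_\sigma$ is $(k-j)$-connected, by Lemma \ref{faces} and the assumption on $F$. So $E^1_{j,k-j}=0$ for $j\ge2$. Therefore the group
\[
E^2_{0,k-1}=\operatorname{Coker}\Bigl(\bigoplus_{\dim\sigma=1}\widetilde H_{k-1}(F_\sigma)\to\bigoplus_v\widetilde H_{k-1}(F_v)\Bigr)
\]
injects into $\widetilde H_{k-1}(F')$, by the map induced by the inclusions.

By Lemma \ref{faces}, the group $\widetilde H_{k-1}$ of an edge maps isomorphically to the groups of its two ends. So these groups form a local system on the $1$-skeleton of $B$. By the same lemma, every class at a vertex of a $2$-cell $\sigma$ comes from $F_\sigma$. Such a class is unchanged by transport around $\partial\sigma$. Since $B$ is connected and simply connected, the local system is constant. Hence each $\widetilde H_{k-1}(F_v)$ maps isomorphically to $E^2_{0,k-1}$.
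\end{proof}

To pass from homology to homotopy we need one more fact.

\begin{lemma}\label{central}
If $k=2$, then the kernel of $\iota_*\colon\pi_1(F)\to\pi_1(F')$ is central.
\end{lemma}
\begin{proof}
Let $\widehat F_2$ be the part of $\widehat F$ over the $2$-skeleton of $B$. The remaining cells have dimension at least $3$, so $\pi_1(\widehat F_2)=\pi_1(F')$.

Let $\dim\sigma\le2$ and $x\in F_\sigma$. By Lemma \ref{faces}, the maps $\pi_1(F_\sigma,x)\to\pi_1(F_v,x)$ to the vertices of $\sigma$ are onto. They all have the same kernel, since the group of an edge maps isomorphically to the groups of both its ends. Attach the resulting quotient of $\pi_1(F_\sigma,x)$ to the points of $\sigma\times\{x\}$. These groups are canonically identified along faces, and form a local system of groups on $\widehat F_2$.

On $\iota(F)$ this is the local system of fundamental groups of $F$, on which a loop acts by conjugation. A loop which is null-homotopic in $\widehat F_2$ acts trivially, so it is central.
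\end{proof}

\begin{theorem}\label{curves}
Let $L$ be a $k$-very ample line bundle on a curve of positive genus. Then $F(L)$ is $(k-1)$-connected. For every linear system $P\subset|L|$, the space $F(P)$ is $(\min(k,\dim P)-1)$-connected.
\end{theorem}
\begin{proof}
We use induction on $k$. For $k=0$ the claim is that $F=F(L)$ is nonempty, which is clear. Let $k\ge1$, so that $F$ is $(k-2)$-connected by induction. Lemmas \ref{kill} and \ref{inject} together give $\widetilde H_{k-1}(F,\Z)=0$. This settles the case $k=1$, and by the Hurewicz theorem also the case $k\ge3$. If $k=2$, then Lemmas \ref{kill} and \ref{central} show that every element of $\pi_1(F)$ is central, so $\pi_1(F)=H_1(F,\Z)=0$. The claim about $F(P)$ follows from Lemma \ref{section}.
\end{proof}

\section{Smooth plane curves}\label{s:plane}

We now show that Theorem \ref{curves} cannot be improved for $k=1$. A \emph{generic cover} is a finite map from a smooth surface to $\CP^2$ with the following properties: the branch curve is irreducible and has only nodes and cusps, and the ramification curve is smooth, has index $2$, and maps birationally onto the branch curve.

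Let $C=\{Q=0\}$ be a general plane curve of degree $n\ge4$, and let $L=\cO_C(1)$. Then $|L|$ is the dual plane. The ruled surface
\[
X=\{(p,\ell)\in C\times|L| : p\in\ell\}
\]
maps to $|L|$ with degree $n$. This is the dualizing covering of \cite{Ku}. Since $C$ has only ordinary flexes and bitangents, it is a generic cover, branched along the dual curve $S$. By Lemma \ref{identify}, $\XG=Z(L)$.

Choose a general line at infinity in $|L|$. Let $\tPi$ be the quotient of $\pi_1(\C^2-S)$ by the squares of the meridians, and call the images of the meridians \emph{reflections}. They generate $\tPi$, and the monodromy $\psi\colon\tPi\to S_n$ is onto and sends them to transpositions. The kernel of $\psi$ is the fundamental group of the affine part of $\XG$ \cite{MT}. It maps onto $\pi_1(\XG)$ with central kernel, because the loop around a line transversal to $S$ is central.

Liedtke's subgroup $C^{\mathrm{proj}}\subset\pi_1(\XG)$ is generated by the images of two kinds of elements, for reflections $s,s'$. These are $(ss')^2$ when $\psi(s)$ and $\psi(s')$ are disjoint, and $(ss')^3$ when they share exactly one index. Let $\mathcal N\subset\tPi$ be the normal subgroup generated by the elements of the first kind.

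\subsection{A representation of $\tPi$}

\begin{lemma}\label{rep}
There is a complex representation $\rho\colon\tPi\to GL(W)$ of finite dimension such that $\rho(s)-1$ has rank at most $1$ for every reflection $s$, and the Lie algebra $\fg$ of the Zariski closure of $\rho(\tPi)$ is semisimple and nonzero.
\end{lemma}
\begin{proof}
Identify $\C^2$ with the set of linear forms $\ell=x_0+ax_1+bx_2$, and consider the surfaces
\[
\Sigma_\ell=\{t^{n-1}\ell(x)=Q(x)\}\subset\CP^3 .
\]
The group $\mu_{n-1}$ acts on them by multiplying $t$. At a singular point we have $t^{n-2}\ell=0$ and $t^{n-1}\nabla\ell=\nabla Q$. Since $C$ is smooth, this forces $t\ne0$, and $\ell$ is tangent to $C$ at $x$. So $\Sigma_\ell$ is smooth for $\ell\notin S$.

If $\ell$ is a simple tangent, there are $n-1$ singular points, forming one free orbit of $\mu_{n-1}$. In local coordinates we can write $\ell=\eta$ and $Q=c\cdot(\eta-\xi^2)$ with $c$ a unit. The equation becomes $(t^{n-1}/c-1)\eta+\xi^2=0$, so these points are nodes. By the Picard--Lefschetz formula, a meridian $s$ acts on $H^2(\Sigma_\ell,\C)$ as a product of commuting involutions, and the image of $s-1$ lies in the span of the $n-1$ vanishing cycles. This span is a quotient of the regular representation of $\mu_{n-1}$. Thus $\tPi$ acts on every eigenspace of $\mu_{n-1}$, and $s-1$ has rank at most $1$ there.

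By Deligne's theorem \cite[4.2.9]{De}, the Zariski closure of the monodromy group of a smooth projective family has semisimple identity component. It remains to show that the monodromy group is infinite, for then some eigenspace $W$ will do. If it were finite, the period map would be locally constant, by the theorem of the fixed part \cite[\S4.1]{De}.

Let $R$ be the Jacobian ring of $t^{n-1}\ell-Q$. By Griffiths' description, the derivative of $H^{2,0}$ in a direction $\ell'=a'x_1+b'x_2\ne0$ is, up to a scalar, multiplication by $t^{n-1}\ell'$ from $R_{n-4}$ to $R_{2n-4}$. By Macaulay's theorem, for $n\ge4$ this map vanishes only if $t^{n-1}\ell'=0$ in $R$ \cite[Chapter 6]{Vo}. In that case there would be linear forms $\lambda,\lambda_i$ with
\[
t^{n-1}\ell'=\lambda\,t^{n-2}\ell+\sum_i\lambda_i\,(t^{n-1}\partial_i\ell-\partial_iQ).
\]
After averaging over $\mu_{n-1}$, we may assume that $\lambda$ is a multiple of $t$ and that the $\lambda_i$ do not involve $t$. Putting $t=0$ gives $\sum\lambda_i\partial_iQ=0$. The $\partial_iQ$ form a regular sequence of degree $n-1>1$, so all $\lambda_i$ vanish. Then $\ell'$ is a multiple of $\ell$, which is false.
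\end{proof}

\subsection{A free subgroup}

\begin{lemma}\label{free}
The group $\mathcal N$ contains a nonabelian free group.
\end{lemma}
\begin{proof}
Let $G_{ij}$ be the subgroup generated by the reflections over $(i\,j)$, and let $\fg_{ij}$ be the Lie algebra of the Zariski closure of $\rho(G_{ij})$. Since $\Ker\psi$ has finite index and normalizes $G_{ij}$, the algebra $\fg_{ij}$ is an ideal of $\fg$, and so is semisimple. The $\fg_{ij}$ are conjugate to each other. They are nonzero: otherwise $\rho(\tPi)$ would have a finite generating set closed under conjugation, its center would have finite index, and $\fg$ would be abelian.

Put $W_{ij}=\fg_{ij}W\ne0$. This is a $\fg$-submodule with no trivial $\fg_{ij}$-constituent, so it has no $\fg$-submodule of codimension $1$. For a reflection $s$, the submodule $W_{ij}\cap\rho(s)W_{ij}$ has codimension at most $1$ in $W_{ij}$, because $\rho(s)$ fixes a hyperplane pointwise. Hence $W_{ij}$ is stable under $\tPi$. As $\tPi$ permutes the $W_{ij}$ transitively, they all equal one subspace $W'$.

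Since $\fg$ acts nontrivially on $W'$, so does some reflection $s$, say over $(1\,2)$. The line $(\rho(s)-1)W$ then lies in $W'=W_{34}$. Suppose that $\rho(\mathcal N)$ is finite. The commutators $[s,\gamma]$ with $\gamma\in G_{34}$ belong to $\mathcal N$, so a subgroup of finite index in $\rho(G_{34})$ centralizes $\rho(s)$. Then $\fg_{34}$ preserves this line, and acts trivially on it by semisimplicity. This is impossible in $W_{34}$.

So $\rho(\mathcal N)$ is infinite, and the Lie algebra of its Zariski closure is a nonzero ideal of $\fg$. Thus $\rho(\mathcal N)$ is not virtually solvable. By the Tits alternative \cite{Ti} it contains a free group of rank $2$, and this lifts to $\mathcal N$.
\end{proof}

\begin{theorem}\label{plane}
For the generic cover attached to a general plane curve of degree $n\ge4$, the map $\pi_1(\XG)\to\pi_1(C)^n$ has image $K_n$. Its kernel contains a nonabelian free subgroup of $C^{\mathrm{proj}}$. The groups $\pi_1(\XG)$ and $K_n$ are not isomorphic.
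\end{theorem}
\begin{proof}
The image is $K_n$ by Theorem \ref{curves} with $k=1$. Following the $n$ points of $\ell\cap C$ along a loop defines a homomorphism $\tPi\to\pi_1(C)^n\rtimes S_n$. The image of a reflection over $(i\,j)$ has trivial entries outside the positions $i$ and $j$. So reflections over disjoint transpositions have commuting images, and $\mathcal N$ maps trivially. The free subgroup of Lemma \ref{free} has trivial center, so it injects into $\pi_1(\XG)$.

The group $K_n$ is finitely generated, as a quotient of $\pi_1(\XG)$, and it is residually finite. Hence it is Hopfian, and a group which maps onto it with nontrivial kernel cannot be isomorphic to it.
\end{proof}

\begin{corollary}
For every $n\ge4$ there is a generic cover $X'\to\CP^2$ of degree $n$, with $K_{X'}$ ample, for which $C^{\mathrm{proj}}$ contains a nonabelian free group.
\end{corollary}
\begin{proof}
In general coordinates on $|L|$, pull $X$ back by the map $h(z)=(z_0^4:z_1^4:z_2^4)$. This map is transversal to $S$ and unramified over its singular points, so the pullback $X'$ has the same local models as $X$. By adjunction in $C\times\CP^2$, the bundle $K_{X'}$ is the restriction of $(K_C\otimes L)\boxtimes\cO(1)$, which is ample. The ramification curve is smooth and ample, hence irreducible. So the cover is generic.

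The map $h$ has a one-point fiber outside $S$, so it is surjective on the fundamental groups of the complements of the branch curves. It sends meridians to meridians and is compatible with the monodromy. Hence it maps the new group $C^{\mathrm{proj}}$ onto the old one, and the free subgroup lifts.
\end{proof}

\section{The homotopy groups of $\XG$}\label{s:main}

We return to an embedded scroll $X=\mathbb P(\cE)$ of dimension $m$, over a curve of any genus. The embedding enters only through the following lemma.

\begin{lemma}\label{det}
If $\cO_X(1)$ is very ample, then $\det\cE$ is $m$-very ample.
\end{lemma}
\begin{proof}
We claim that $H^0(\cE)\to H^0(\cE|_{p+p'})$ is onto for all $p,p'\in C$. For $p\ne p'$ this says that the two fibers of the scroll are disjoint linear spaces. For $p=p'$, let $v_1(z),\dots,v_m(z)\in H^0(\cE)^*$ be a local frame for the cones over the fibers, where $z$ is a coordinate centered at $p$. The claim says that the $2m$ vectors $v_i(0),v_i'(0)$ are independent. If a nontrivial combination $\sum a_iv_i'(0)$ were in the span of the $v_i(0)$, the embedding would fail to be an immersion at the point $\sum a_iv_i(0)$. This proves the claim. So $\cE$ and all the bundles $\cE(-p)$ are globally generated.

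Let $E=p_1+\dots+p_j$ with $j\le m$, and let $p\in C$. Choose $s_i\in H^0(\cE(-p_i))$ for $i\le j$ and $s_i\in H^0(\cE)$ for $j<i\le m$. After trivializing each $\cO(-p_i)$ near $p$, we can arrange that their values at $p$ are independent. Then $s_1\wedge\dots\wedge s_m$ is a section of $(\det\cE)(-E)$ which does not vanish at $p$.
\end{proof}

\begin{remark}
If $C=T$ has genus $1$, then $Z(L)$ is a fiber of the sum map $T^n\to T$, so it is isomorphic to $T^{n-1}$. The Galois cover studied in \cite{AGTV} is thus an intersection of three ample divisors in $T^5$, and the group $\Z^{10}$ already follows from Lemmas \ref{section} and \ref{identify}. Theorem \ref{curves} is needed for $g\ge2$.
\end{remark}

\begin{theorem}\label{main}
Let $X\subset\CP^N$ be a smooth scroll of dimension $m\ge2$ and degree $n$ over a curve $C$ of genus $g$. Let $\XG$ be its Galois cover for any finite linear projection to $\CP^m$. Then the natural map $\XG\to C^n$ induces isomorphisms
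\[
\pi_1(\XG)\cong K_n,\qquad \pi_i(\XG)\cong\pi_i(C)^n\quad(1<i<m).
\]
If $g\ge1$, then the universal cover of $\XG$ is a Stein space which is homotopy equivalent to a bouquet of $m$-spheres, and $\pi_m(\XG)\ne0$.
\end{theorem}
\begin{proof}
By Lemma \ref{identify}, $\XG=Z(P)$ for an $m$-dimensional system $P\subset|L|$, where $L=\det\cE$. If $g=0$, then $Z(L)=C^n$ and Lemma \ref{section} gives the result.

Let $g\ge1$. By Lemma \ref{det} and Theorem \ref{curves}, $F(P)$ is $(m-1)$-connected. So it is the universal cover of $\XG$, with deck group $K_n$, and the stated isomorphisms follow. It is a closed analytic subset of dimension $m$ of the Stein manifold $\tC^n$. By (S) it has the homotopy type of an $(m-1)$-connected complex of dimension at most $m$, which is a bouquet of $m$-spheres.

It remains to show that $F(P)$ is not contractible. Take $1\ne\gamma\in\pi_1(C)$, and let
\[
A=\Bigl\{(\gamma^{a_1},\dots,\gamma^{a_n}):\sum a_i=0\Bigr\}\cong\Z^{n-1},
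\]
a subgroup of $K_n$. The manifold $\tC^n/A$ covers a product of open Riemann surfaces, so it is Stein. By (S), its closed analytic subset $F(P)/A$ has no homology above degree $m$. If $F(P)$ were contractible, then $H_{n-1}(F(P)/A)=H_{n-1}(\Z^{n-1})$ would be nonzero. This is impossible, since $n-1\ge m+1$ by Lemma \ref{numbers}.
\end{proof}

\end{document}
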